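\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\cartier{\mathscr{C}_p}
\def\ct{{\rm ct}}
\def\vol{{\rm vol}}
\def\bv#1{{\bf #1}}

\title{Constant term sequences and the Lucas property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The constant terms of the powers of a Laurent polynomial satisfy Lucas congruences when the origin is the only interior lattice point of the Newton polytope. We determine exactly which Laurent polynomials give Lucas congruences for almost all primes $p$. More generally, we find the minimal number of states of a $p$-linear scheme modulo $p$. The same method applies to Zagier's question of which sequences are constant terms. We show that the number of essential variables is fixed by the sequence. This answers the question, over $\C$, for all sequences with an algebraic generating series, and for pure constant terms with a differential equation of order two.
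\end{abstract}
\maketitle

\section{Introduction}
Let $g(\bv x)$ be a Laurent polynomial in $x_1,\ldots,x_n$ with Newton polytope $\Delta$, and let
$$
g_k=\ct[g(\bv x)^k],\quad k\ge0,
$$
be the constant terms of its powers. The central binomial coefficients, the Franel numbers and the Ap\'ery numbers all arise in this way. Suppose that $g$ has integer coefficients. The sequence has the \emph{Lucas property} modulo $p$ if $g_{kp+\ell}\equiv g_kg_\ell \pmod p$ for $k\ge0$ and $0\le\ell<p$. The standard sufficient condition is the following, see \cite{SvS}, \cite{HS} and \cite[Thm 1.1]{Be}.

\begin{theorem}[Samol, van Straten]\label{known}
If the interior $\Delta^\circ$ contains $\bv 0$ and no other lattice point, then $g_k$ has the Lucas property modulo every prime.
\end{theorem}

For other $g$ one has a matrix version. A \emph{$p$-linear scheme} modulo $p$ is a vector of sequences $\bv a_k$, whose entries are called the states, together with matrices $M_\ell$ such that $\bv a_{kp+\ell}\equiv M_\ell\bv a_k\pmod p$. It generates all linear combinations of its states. The Lucas property says that one state suffices. Beukers \cite[Thm 1.3]{Be} shows that the sequences $\ct[\bv x^{\bv u}g^k]$, with $\bv u$ a lattice point in $\Delta^\circ$, form such a scheme.

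We consider two converse questions. Which $g$ give the Lucas property? And which sequences can be written as constant terms in the first place?

We call $g$ \emph{centred} if $\Delta$ has dimension $n\ge1$ and $\bv 0\in\Delta^\circ$. The numbers $g_k$ depend only on the terms of $g$ on the smallest face of $\Delta$ containing $\bv 0$. So for the first question it is enough to treat centred $g$. Let $\vol$ be Haar measure on $\G=(\C^*)^n$.

\begin{definition}
For centred $g$, let $\A$ be the space of Laurent polynomials $q$ with
\begin{equation}\label{finite}
\int_\G\frac{|q|^2}{1+|g|^2}\,d\vol<\infty .
\end{equation}
By $h(g)$ we denote the dimension of the space of sequences $\ct[qg^k]$ with $q\in\A$.
\end{definition}

We shall see that $1\in\A$, that the elements of $\A$ have their support in $\Delta^\circ$, and that $\A$ has an algebraic description as an adjoint linear system.

\begin{theorem}\label{states}
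Let $g$ be centred with integer coefficients. For every sufficiently large prime $p$, the minimal number of states of a $p$-linear scheme which generates $g_k$ modulo $p$ equals $h(g)$. In particular the following are equivalent.
\begin{itemize}
\item[(i)] $g_k$ has the Lucas property modulo infinitely many primes.
\item[(ii)] $g_k$ has the Lucas property modulo all but finitely many primes.
\item[(iii)] $\ct[qg^k]=\ct[q]\,g_k$ for all $q\in\A$ and $k\ge0$.
\end{itemize}
\end{theorem}

We say that $g$ has \emph{smooth faces} if, for each proper face of $\Delta$, the terms of $g$ on that face define a smooth or empty hypersurface in $\G$. This holds for generic $g$, and always when $n=1$.

\begin{corollary}\label{converse}
Suppose in addition that $g$ has smooth faces. Then $h(g)$ is the dimension of the span of the sequences $\ct[\bv x^{\bv u}g^k]$, $\bv u\in\Delta^\circ\cap\Z^n$. If moreover $g$ has non-negative coefficients and its support generates $\Z^n$, then $g_k$ has the Lucas property for infinitely many primes only if $\bv 0$ is the unique lattice point in $\Delta^\circ$.
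\end{corollary}

Some condition on the faces is needed. The polygon of $g=(1+x+y)^6/x^2y^3$ has ten interior lattice points, but $g_k=(6k)!/(3k)!(2k)!k!$ has the Lucas property.

The second question is due to Zagier \cite{Za}, see also \cite{St,BSY}. A \emph{constant term} is a sequence $\ct[qg^k]$, where $q,g$ are Laurent polynomials in any number of variables. It is \emph{pure} if $q=1$. From now on we allow complex coefficients. One difficulty is that there seems to be no bound on the number of variables that have to be tried. Our next theorem provides one. Let $d(g)$ be the dimension of the smallest face of $\Delta$ containing $\bv 0$, with $d(g)=0$ if $\bv 0\notin\Delta$. The \emph{equation} of a sequence $a_k$ is the homogeneous linear differential equation of least order over $\C(t)$ satisfied by $\sum a_kt^k$.

\begin{theorem}\label{dimension}
\end{theorem}
\vspace{-\baselineskip}
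\begin{itemize}
\item[(a)] If $d(g)\ge1$, the equation of $g_k$ has an irreducible, non-trivial monodromy representation $V_g$, which is defined over $\Z$.
\item[(b)] Let $a_k=\sum_i\ct[q_ig_i^k]$ be a finite sum of constant terms in which no non-empty subsum vanishes identically. Suppose that $d=\max_id(g_i)\ge1$. Then every $V_{g_i}$ with $d(g_i)\ge1$ is a composition factor of the monodromy of the equation of $a_k$. The highest power of $\log t$ in the solutions of this equation at $t=0$ is exactly $(\log t)^{d-1}$.
\end{itemize}

For example, $d(g)=3$ in every representation of the Ap\'ery numbers for $\zeta(3)$ as a constant term, and $d(g)=n$ in every representation of $\sum_m\binom km^{n+1}$. This follows from the particular representations listed in \cite{Be}.

Theorem \ref{dimension} leads to a complete answer in the algebraic case.

\begin{theorem}\label{algebraic}
Suppose that $A(s)=\sum_{k\ge0}a_ks^{-k-1}$ is algebraic, and let $K$ be its splitting field over $\C(s)$. Let $B$ be $A$ minus the mean of its conjugates, and let $M$ be the representation of ${\rm Gal}(K/\C(s))$ on the $\C$-span of the conjugates of $B$. Then $a_k$ is a sum of constant terms if and only if both of the following hold.
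\begin{itemize}
\item[(i)] No Puiseux expansion of a conjugate of $B$ at a point $c\in\C$ contains a term $(s-c)^{-j}$ with $j$ a positive integer.
\item[(ii)] Each irreducible constituent of $M$ occurs in the permutation representation of an intermediate field of $K/\C(s)$ which has genus zero and exactly two places over $s=\infty$.
\end{itemize}
\end{theorem}

Both conditions can be checked in finitely many steps. As an application we take the integral factorial ratios
\begin{equation}\label{ratio}
u_k=\frac{(a_1k)!\cdots(a_mk)!}{(b_1k)!\cdots(b_{m+1}k)!}\in\Z,\qquad \sum a_i=\sum b_j,\quad a_i\ne b_j,
\end{equation}
where the $a_i,b_j$ are positive integers. Their generating series are algebraic \cite{RV}. According to \cite{Bo} they form three infinite families and $52$ sporadic cases.

\begin{theorem}\label{factorial}
A sequence \eqref{ratio} is a sum of constant terms if and only if, for some positive integers $a,b$, it equals one of
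$$
\binom{(a+b)k}{ak}=\ct\left[\frac{(1+x)^{(a+b)k}}{x^{ak}}\right],\qquad
\frac{(2ak)!\,(2bk)!}{(ak)!\,(bk)!\,((a+b)k)!}=\ct\left[(2+y)^{ak}(2-y)^{bk}\right],
$$
where $y=x+1/x$.
\end{theorem}

Thus Chebyshev's numbers $\frac{(30k)!k!}{(15k)!(10k)!(6k)!}$ are not constant terms in any number of variables. Neither are the numbers $\frac{(8k)!k!}{(4k)!(3k)!(2k)!}$, which have been raised as a test case in connection with \cite{BSY}. For pure constant terms we can go one step further.

\begin{theorem}\label{ordertwo}
Let $F(t)=\sum a_kt^k$ be transcendental, with an equation of order two. Then $a_k$ is a pure constant term if and only if
\begin{equation}\label{universal}
F(t)=c_4(t)^{-1/4}\,{}_2F_1\left(\frac1{12},\frac5{12};1;1-\frac{c_6(t)^2}{c_4(t)^3}\right)
\end{equation}
for polynomials $c_4,c_6$ of degrees at most $4$ and $6$ with $c_4(0)=c_6(0)=1$. In that case every centred $g$ with $g_k=a_k$ has two variables and $h(g)=1$.
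\end{theorem}

So if such a $g$ has integer coefficients, the Lucas property for almost all $p$ is automatic.

Upper bounds for schemes and automata are given in \cite{RZ,St,Be,RY,ABC,Sh}. Theorem \ref{states} differs from these in that it gives the exact value for each individual $g$. On Zagier's question, the closest work known to us is by Bostan, Straub and Yurkevich \cite{BSY}. They treat rational generating series and one hypergeometric family over $\Q$, by means of the Lucas congruences with $p$ large compared to $\ell$. Every sequence \eqref{ratio} satisfies those congruences, so Theorem \ref{factorial} needs a different obstruction. We do not settle Zagier's question for transcendental series beyond Theorem \ref{ordertwo}, and we do not discuss the field of definition of $g$.

The study of $g_k$ through a compactification of the fibres of $g$ goes back to Duistermaat and van der Kallen \cite{DvdK}. Statements like Theorem \ref{dimension}(a) are familiar in mirror symmetry \cite{CCGGK}, and we include a proof that is valid for arbitrary $g$. Harder and Kramer-Miller \cite{HK} use the power of $\log t$ as a lower bound for the number of variables of a diagonal. The point of Theorem \ref{dimension}(b) is that for constant terms it is also an upper bound. The permutation representations in Section \ref{sec:algebraic} are those used in the moment problem for Laurent polynomials \cite{PPZ}.

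\section{Main tool}\label{sec:main}
In this section $g$ is centred. We put $s=1/t$ and
$$
G_q(s)=\sum_{k\ge0}\ct[qg^k]s^{-k-1},\qquad \omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
$$
Choose a smooth projective variety $Z\supset\G$ such that $g$ extends to a morphism $Z\to\mathbb P^1$ and $D=Z\setminus\G$ is a simple normal crossing divisor. Let $Z_s$ be the fibre over $s$, counted with multiplicities, and let $X_s=Z_s\cap\G$. Let $U\subset\C$ be the complement of a finite set, such that over $U$ the map $g$ is smooth on $Z$ and on all strata of $D$. Then $\pi_1(U)$ acts on $H_{n-1}(X_s)$ and $H_{n-1}(Z_s)$, taken with complex coefficients. We write $T$ for the loop around $s=\infty$, and $\eta=\omega/dg$ for the relative $(n-1)$-form. We use freely that periods have moderate growth \cite{Ka70}.

\begin{lemma}\label{volume}
We have $\vol\{|g|\le R\}\asymp(\log R)^n$ as $R\to\infty$. In particular $1\in\A$.
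\end{lemma}

\begin{proof}
Write $x_j=e^{u_j+i\phi_j}$ and let $m(\bv u)$ be the largest absolute value of a term of $g$. Since $\bv 0\in\Delta^\circ$, there are $c,C>0$ with $e^{c|\bv u|}\ll m(\bv u)\ll e^{C|\bv u|}$. The second inequality gives the lower bound.

Choose an integer vector $\bv w$ whose inner products with the exponents of $g$ are distinct. On each circle $\theta\mapsto\phi+\theta\bv w$, the function $g/m(\bv u)$ is a Laurent polynomial in $e^{i\theta}$ of bounded degree, whose largest coefficient has modulus $1$. By factoring it we see that it has modulus $\le\epsilon$ only within distance $O(\epsilon^\kappa)$ of a root, for a fixed $\kappa>0$. Hence for given $\bv u$ the set of $\phi$ with $|g|\le R$ has measure $\ll\min(1,(Re^{-c|\bv u|})^\kappa)$. Now integrate over $\bv u$.
\end{proof}

\begin{lemma}\label{adjoint}
Let $q$ be a holomorphic function on $\G\cap g^{-1}(U)$. Then \eqref{finite} holds if and only if $q\omega\in H^0(Z,K_Z+Z_\infty)$. In that case $q$ is a Laurent polynomial with support in $\Delta^\circ$. Furthermore, a basis of $\A$ is linearly independent over $\C(g)$.
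\end{lemma}

\begin{proof}
Locally on $Z$ we have $g=f_0/f_1$, where $f_0,f_1$ have no common zeros. The integrand in \eqref{finite} is comparable to $|qf_1\omega|^2$. A holomorphic top form on the complement of a divisor is locally square integrable if and only if it extends holomorphically. This proves the first statement.

So $q=\sum q_{\bv v}\bv x^{\bv v}$ is a Laurent polynomial. By Parseval's identity the integral \eqref{finite} is
$$
\gg|q_{\bv v}|^2\int_{\mathbb R^n}\exp\Big(2\langle\bv v,\bv u\rangle-2\max_{\bv w\in\Delta}\langle\bv w,\bv u\rangle\Big)d\bv u .
$$
If $\bv v\notin\Delta^\circ$, the integrand is bounded below within distance $1$ of some ray. Hence $q_{\bv v}=0$.

Finally, in a non-trivial relation $\sum_jg^jq_j=0$ with $q_j\in\A$, the first non-zero $q_j$ would be divisible by $g$. This is impossible because no translate of $\Delta$ fits in $\Delta^\circ$.
\end{proof}

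For $q\in\A$ and $s\in U$ the form $q\eta$ is therefore holomorphic on $Z_s$. Up to a constant factor the integral \eqref{finite} equals
\begin{equation}\label{fubini}
\int_U\frac{\|q\eta\|^2}{1+|s|^2}\,|ds\wedge d\bar s|,
\end{equation}
where $\|q\eta\|^2=\int_{Z_s}|q\eta|^2$ is the square of the Hodge norm.

The next lemma rests on the fact that $H_n(\G)$ has rank one. For $e\ge1$ we put
$$
J_n=(1+T+\cdots+T^{e-1})(T^e-1)^{n-1}.
$$

\begin{lemma}\label{cycles}
There are a subspace $I\subset H_{n-1}(X_s)$ and a linear form $c$ on $I$ such that, for all sufficiently divisible $e$, the following hold.
\begin{itemize}
\item[(a)] $(T^e-1)^n$ vanishes on $H_{n-1}(X_s)$ and on $H_{n-1}(Z_s)$. The operator $J_n$ maps the first space into $I$ and the second into the image of $I$.
\item[(b)] For $\delta\in I$ and every Laurent polynomial $q$ we have $\int_\delta q\eta\equiv c(\delta)G_q(s)$ modulo $\C[s]$. For $q\in\A$ this is an equality.
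\end{itemize}
\end{lemma}

\begin{proof}
Near $z\in Z_\infty$ there are coordinates with $D=\{y_1\cdots y_l=0\}$ and $1/g=y_1^{m_1}\cdots y_l^{m_l}$, where $m_i\ge0$. The part of $X_s$ near $z$ retracts onto
$$
\delta_z=\{|y_1|=\epsilon_1,\ldots,|y_l|=\epsilon_l,\ y_1^{m_1}\cdots y_l^{m_l}=1/s\}.
$$
This is a union of real tori of dimension $l-1$, which $T$ permutes cyclically. If all non-zero $m_i$ divide $e$, then $T^e$ acts trivially on its cohomology.

The spectral sequence of nearby cycles, $H^a(Z_\infty,R^b\psi)\Rightarrow H^{a+b}(X_s)$, gives a filtration of $H^{n-1}(X_s)$ with $n$ graded pieces, indexed by $b=0,\ldots,n-1$. On each of them $T^e=1$. The sheaf $R^{n-1}\psi$ is supported at the finitely many points with $l=n$. So a class which vanishes on the tori at these points is killed by $(T^e-1)^{n-1}$. Dually, $(T^e-1)^{n-1}H_{n-1}(X_s)$ lies in the span of these tori. We let $I$ be the span of the $\delta_z$ with $l=n$ and obtain (a) for $X_s$. The same argument applies to $Z_s$, where only the points with $n$ positive exponents $m_i$ contribute.

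The period $\int_{\delta_z}q\eta$ is single valued near $s=\infty$. Its coefficient of $s^{-k-1}$, for $k\in\Z$, is $\pm\frac1{2\pi i}\int qg^k\omega$, taken over the $n$-cycle $\{|y_i|=\epsilon_i\}$. In $\G$ this cycle is homologous to a multiple of $\{|x_i|=1\}$. So for $k\ge0$ the coefficient is $\ct[qg^k]$ times a constant which depends only on $z$. For $k\ll0$ the integrand is holomorphic in each $y_i$ with $m_i>0$, and the coefficient vanishes. For $q\in\A$ this happens for all $k<0$, by Lemma \ref{adjoint}.
\end{proof}

Let $V_g$ be the span of the branches of $G_1$. We use Deligne's theorem \cite[4.2.6]{De71}, \cite[1.13]{De87}: the local system $H^{n-1}(Z_s)$ is semisimple, and its isotypic components are subvariations of Hodge structure, mutually orthogonal for the Hodge norm.

\begin{proposition}\label{mainprop}
There is a cycle $\delta\in I$ with $c(\delta)=1$ whose image in $H_{n-1}(Z_s)$ generates a representation $W$ with the following properties.
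\begin{itemize}
\item[(a)] $W$ is irreducible and non-trivial. Integration of $\eta$ gives an isomorphism $W\to V_g$, and $J_nV_g=\C G_1$.
\item[(b)] $W$ is the only non-trivial irreducible subrepresentation of $H_{n-1}(Z_s)$ on which $J_n\ne0$. It is an isotypic component, and it is defined over $\Z$.
\item[(c)] Let $\A_0$ be the space of $q\in\A$ for which $q\eta$ lies in the summand $W^\vee$ of $H^{n-1}(Z_s)$. Then $\dim\A_0=h(g)$. If $q_1,\ldots,q_h$ is a basis of $\A_0$, then $1,G_{q_1},\ldots,G_{q_h}$ are linearly independent over $\C(s)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=\frac1e\log T^e$. In a flat frame near $s=\infty$, the class of $\eta$ has a convergent expansion
$$
\eta(s)=\exp\Big(\frac{\log s}{2\pi i}N\Big)\sum_\alpha v_\alpha s^{-\alpha}.
$$
Here $\alpha\in\frac1e\Z$ is bounded below, and the semisimple part of $T$ multiplies $v_\alpha$ by $\exp(-2\pi i\alpha)$. Up to a constant, $\|\eta\|^2$ is the intersection number $\langle\eta,\bar\eta\rangle$. Since $N$ is real and skew for this pairing, the mean of $\langle\eta,\bar\eta\rangle$ over $|s|=r$ is
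$$
\sum_\alpha r^{-2\alpha}\Big\langle\exp\Big(\frac{\log r}{\pi i}N\Big)v_\alpha,\overline{v_\alpha}\Big\rangle .
$$
By Lemma \ref{volume}, its integral against $r\,dr$ up to $R$ has order $(\log R)^n$. So its leading term is a multiple of $r^{-2}(\log r)^{n-1}$. This forces $N^{n-1}v_1\ne0$. Hence there is a $\gamma\in H_{n-1}(Z_s)$ with $\int_{J_n\gamma}\eta\ne0$.

By semisimplicity we may take $\gamma$ in an irreducible subrepresentation $W$. By Lemma \ref{cycles}, after scaling, $J_n\gamma$ is the image of a cycle $\delta\in I$ with $c(\delta)=1$, and $\int_\delta\eta=G_1$. Thus $W\cong V_g$ and $J_nV_g=\C G_1$. If $n\ge2$, then $W$ is non-trivial because $J_nW\ne0$. If $n=1$, the invariant cycles are the multiples of the sum of all roots of $g(x)=s$. On this sum $\eta$ has period zero by the residue theorem. This proves (a).

If $\delta'\in I$ and $c(\delta')=0$, then all periods $\int_{\delta'}q\eta$ are polynomials. The forms $q\eta$ span $H^{n-1}(X_s)$, because $X_s$ is smooth and affine. So $\delta'$ is invariant under $\pi_1(U)$. It follows that $J_nH_{n-1}(Z_s)$ lies in the sum of $W$ and the invariants. This gives the uniqueness in (b). In turn, uniqueness shows that $W$ is an isotypic component and is stable under ${\rm Aut}(\C)$. So $W$ is spanned by integral classes.

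For $q\in\A$, the projection of $q\eta$ to $W^\vee$ is a holomorphic family of holomorphic forms $q'\eta$ with $\|q'\eta\|\le\|q\eta\|$. By \eqref{fubini} and Lemma \ref{adjoint} we have $q'\in\A_0$. Moreover $G_q=\int_\delta q\eta=G_{q'}$. Now suppose that $\sum P_i(s)G_{q_i}$ is rational, with $P_i\in\C(s)$. Integration of $\xi=\sum P_i(s)q_i\eta$ then maps $W$ to a trivial representation, hence to zero. Since $\xi$ lies in $W^\vee$, its class is zero. Being holomorphic, $\xi$ itself is zero. By Lemma \ref{adjoint} all $P_i$ vanish. This proves (c).
\end{proof}

\section{The number of states modulo $p$}\label{sec:states}
In this section $g$ has integer coefficients, and we choose $Z$ over $\Q$. We regard $\A$, and the larger space $\B$ of all $q$ with $q\omega\in H^0(Z,K_Z+2Z_\infty)$, as vector spaces over $\Q$. For large $p$ their reductions $\A_p\subset\B_p$ are the corresponding spaces for $Z$ modulo $p$.

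As in \cite{Be}, let $\cartier(\sum q_{\bv v}\bv x^{\bv v})=\sum q_{p\bv v}\bv x^{\bv v}$. From $g(\bv x)^p\equiv g(\bv x^p)$ we get
\begin{equation}\label{cartier}
\ct[qg^{kp+\ell}]\equiv\ct[\cartier(qg^\ell)\,g^k]\pmod p .
\end{equation}
Modulo $p$, the map $q\omega\mapsto\cartier(q)\omega$ is the Cartier operator on $n$-forms. It is independent of coordinates, and turns a pole of order at most $pm$ along a divisor into one of order at most $m$.

Let $\mathcal K$ be the $\F_p$-span of the sequences $k\mapsto g_{kp^j+\ell}$ with $j\ge0$ and $0\le\ell<p^j$. The span of the states of any scheme for $g_k$ contains $\mathcal K$, and a basis of $\mathcal K$ is a scheme. So the minimal number of states is $\dim\mathcal K$.

\begin{proof}[Proof of Theorem \ref{states}]
Let $q\in\A_p$ and $0\le\ell<p$. The polar divisor of $qg^\ell\omega$ is at most $pZ_\infty$, hence $\cartier(qg^\ell)\in\A_p$. By \eqref{cartier} there is a subspace $\widetilde{\mathcal K}\subset\A_p$ which $q\mapsto(\ct[qg^k])_k$ maps isomorphically onto $\mathcal K$. In particular $\dim\mathcal K\le h(g)$.

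We prove the opposite inequality in three steps. All choices are made in characteristic zero, and $p$ is large in terms of them.

\emph{Step 1.} Let $Y$ be the generic fibre of $Z$, a variety over $\Q(s)$. Choose a basis of $H^{n-1}_{\rm dR}(Y)$ whose restrictions to $Y\cap\G$ are represented by forms $f_j\eta$, with Laurent polynomials $f_j$. We may multiply the $f_j$ by non-zero polynomials in $g$. So we can assume that $f_j\omega$ has no pole along any component of a fibre $Z_c$ with $c\ne\infty$.

The periods of $\eta$ over a basis of $W$ have non-zero Wronskian. By Cramer's rule, the periods of the $j$-th basis element over $W$ are obtained from those of $\eta$ by one differential operator of order less than $\dim W$. Its coefficients are single valued and of moderate growth, hence rational. We apply this to $\delta$ and clear denominators by another multiplication of $f_j$. Then $G_{f_j}\equiv L_jG_1$ modulo polynomials, for an operator $L_j$ with polynomial coefficients. Since all series have rational coefficients, this can be done over $\Q$. Hence
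$$
\ct[f_jg^k]=\sum_{|i|\le m}P_{ij}(k)\,g_{k+i},\qquad P_{ij}\in\Q[k],
$$
where $g_k=0$ for $k<0$. Replace $k$ by $kp+\ell$ with $0\le\ell<p$, and put $f_{j\ell}=\cartier(f_jg^\ell)$. We have $P_{ij}(kp+\ell)\equiv P_{ij}(\ell)$ and $-p<\ell+i<2p$. So \eqref{cartier} gives
\begin{equation}\label{three}
G_{f_{j\ell}}\equiv s^{-1}G_{q_-}+G_{q_0}+sG_{q_+}+\text{constant}\pmod p
\end{equation}
for some $q_-,q_0,q_+\in\widetilde{\mathcal K}$.

\emph{Step 2.} Let $Y_p$ be the reduction of $Y$, a variety over $\F_p(s)$. We claim that the forms $f_{j\ell}\eta$ lie in $H^0(Y_p,\Omega^{n-1})$ and span it over $\F_p(s)$.

For large $p$ our basis reduces to a basis of $H^{n-1}_{\rm dR}(Y_p)$, and the Hodge spectral sequence of $Y_p$ degenerates. By counting dimensions, the conjugate spectral sequence degenerates as well \cite[\S2.3]{Ka72}. So the edge map
$$
H^{n-1}_{\rm dR}(Y_p)\to H^0(Y_p,\Omega^{n-1}/d\Omega^{n-2})
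$$
is surjective. Given a relative $(n-1)$-form $\xi$, apply the Cartier operator to $dg\wedge\xi$ and divide by $dg$. This kills exact forms and defines an additive map $\Omega^{n-1}/d\Omega^{n-2}\to\Omega^{n-1}$. The map has a right inverse, namely $g^{p-1}$ times the relative inverse Cartier operator $\varphi\,d\bv y\mapsto\varphi^p(y_1\cdots y_{n-1})^{p-1}d\bv y$, see \cite[Thm 7.2]{Ka70}. We obtain a surjection $H^{n-1}_{\rm dR}(Y_p)\to H^0(Y_p,\Omega^{n-1})$. For $r\in\F_p(s)$ it sends $r^ps^\ell$ times the $j$-th basis element to $rf_{j\ell}\eta$. The $s^\ell$ span $\F_p(s)$ over its subfield of $p$-th powers, so the claim follows.

In particular, $f_{j\ell}\omega$ has no poles along divisors which dominate $\mathbb P^1$. It has none in the fibres over $c\ne\infty$, by our choice of $f_j$. Over $s=\infty$ the polar divisor of $f_jg^\ell\omega$ is at most $2pZ_\infty$. Hence $f_{j\ell}\in\B_p$.

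\emph{Step 3.} Let $1,\Phi_1,\ldots,\Phi_\rho$ be a basis of the $\Q(s)$-span of $1$ and the $G_q$ with $q\in\B$. Write
$$
G_q=\pi_0(q)+\sum_{i=1}^\rho\pi_i(q)\Phi_i,\qquad \pi=(\pi_1,\ldots,\pi_\rho):\B\to\Q(s)^\rho .
$$
Since $G_{gq}-sG_q$ is constant, $\pi$ extends to a $\Q(s)$-linear map on the span of the forms $q\eta$, $q\in\B$. By Proposition \ref{mainprop}(c), $\pi(\A)$ has rank $h(g)$ over $\Q(s)$. Both facts persist modulo large $p$.

Substitute these expressions in \eqref{three}. After clearing denominators we get a linear relation between $1,\Phi_1,\ldots,\Phi_\rho$ modulo $p$. Its coefficients are polynomials whose degrees are bounded independently of $p$. A finite set of linearly independent series stays independent modulo large $p$, so the relation is trivial. Therefore
$$
\pi(f_{j\ell})=s^{-1}\pi(q_-)+\pi(q_0)+s\pi(q_+).
$$
By Step 2, $\pi(\A_p)$ lies in the $\F_p(s)$-span of the $\pi(f_{j\ell})$, hence in that of $\pi(\widetilde{\mathcal K})$. So $h(g)\le\dim\mathcal K$.

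Finally, since $g_0=1$, the Lucas property means that $\dim\mathcal K=1$, and (iii) means that $h(g)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
Take a smooth toric compactification whose fan refines the normal fan of $\Delta$. In each chart $g=f_0/f_1$, where $f_1$ is a monomial. Since $g$ has smooth faces, at a boundary point with $f_0=0$ the function $f_0$ is a local coordinate transverse to the boundary. Integrating first over $f_0$, we see that $(|f_0|^2+|f_1|^2)^{-1}$ is locally integrable. For $\bv u\in\Delta^\circ\cap\Z^n$ the form $\bv x^{\bv u}f_1\omega$ is holomorphic. Hence $\bv x^{\bv u}\in\A$, which proves the first statement.

Because $\bv 0\in\Delta^\circ$, the semigroup generated by the support of $g$ is a group. So under the additional hypotheses every monomial occurs in some power of $g$. Then condition (iii) of Theorem \ref{states} fails for $q=\bv x^{\bv u}$ with $\bv u\ne\bv 0$.
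\end{proof}

\section{The number of variables}\label{sec:dimension}
We first reduce to centred polynomials. Suppose that $\bv 0\in\Delta$, and write $g=\bar g+r$, where $\bar g$ collects the terms on the smallest face containing $\bv 0$. Some linear form vanishes on this face and is positive on the support of $r$. So in
$$
\ct[qg^k]=\sum_j\binom kj\ct[qr^j\bar g^{k-j}]
$$
only boundedly many $j$ contribute. Also, only the terms of $qr^j$ in the linear span of the face matter. After a monomial change of variables, $\bar g$ is constant or centred in $d(g)$ variables. If $d(g)=0$, including the case $\bv 0\notin\Delta$, the generating series is rational. Otherwise
\begin{equation}\label{shape}
\sum_{k\ge0}\ct[qg^k]s^{-k-1}=\sum_j\Big(\frac d{ds}\Big)^jG_{f_j}(s),
\end{equation}
a finite sum in which the series $G_{f_j}$ are formed with $\bar g$.

Conversely, $\binom kj\ct[q\bar g^{k-j}]=\ct[qy^{-j}(\bar g+y)^k]$ with a new variable $y$. So every right hand side of \eqref{shape} comes from a sum of constant terms. Taking $\bar g$ constant, so does every rational function vanishing at $s=\infty$.

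\begin{proof}[Proof of Theorem \ref{dimension}]
All series in question have branches of moderate growth. Hence these branches span the solution space of the equation. Part (a) is Proposition \ref{mainprop} applied to $\bar g$.

For (b), write $A=\sum a_ks^{-k-1}=\sum_iA_i$, and put $d_i=d(g_i)$ and $V_i=V_{g_i}$. Choose $U$ and $e$ suitable for all $i$. The group algebra $\Lambda=\C[\pi_1(U)]$ acts by analytic continuation. Congruences below are modulo $\C[s]$.

Let $u\in\Lambda$ and suppose that $d_i=d$. For the series attached to $\bar g_i$, Lemma \ref{cycles} gives
$$
J_duG_q\equiv\int_{J_du\delta}q\eta\equiv c_i(u)G_q,\qquad c_i(u)=c(J_du\delta).
$$
The constant $c_i(u)$ does not depend on $q$. It can be read off in $V_i$, from $J_duG_1=c_i(u)G_1$. By \eqref{shape} we get $J_duA_i\equiv c_i(u)A_i$. If $1\le d_i<d$, then $J_duA_i\equiv0$ by Lemma \ref{cycles}(a). If $d_i=0$, the same holds as soon as $u$ kills the trivial representation.

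Let $V$ be one of the $V_i$ with $d_i=d$, and let $S$ be the set of all $i$ with $d_i\ge1$ and $V_i\cong V$. For $i\in S$ we have $d_i=d$, because $J_dV\ne0$. The algebra $\Lambda$ maps onto the product of the endomorphism rings of any finite set of non-isomorphic irreducible representations. So we can choose $u$ such that $J_du$ is the identity on the line $J_dV$, while $u$ kills
\begin{itemize}
\item[-] the trivial representation,
\item[-] all $V_i$ with $i\notin S$,
\item[-] all composition factors of $\Lambda A$ which are not isomorphic to $V$.
\end{itemize}
With $A_S=\sum_{i\in S}A_i$ we find
$$
J_duA\equiv A_S,\qquad J_duA_S\equiv A_S .
$$
By assumption $A_S\ne0$, so $A_S$ is not a polynomial. Hence $J_du$ is not nilpotent on $\Lambda A$. By the choice of $u$, this shows that $V$ is a composition factor of $\Lambda A$.

We also see that $A-A_S\in\Lambda A+\C[s]$. So every non-trivial composition factor of $\Lambda(A-A_S)$ occurs in $\Lambda A$. By induction on the number of summands, all $V_i$ occur in $\Lambda A$.

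Finally, $(T^e-1)^d$ kills $\Lambda A$ by Lemma \ref{cycles}, whereas $(T^e-1)^{d-1}$ does not kill $V$. This is the statement about logarithms.
\end{proof}

\section{Algebraic generating series}\label{sec:algebraic}
Let $g(x)$ be centred in one variable. Replacing $x^m$ by $x$ does not change the set of series $G_q$. So we may assume that $g$ is \emph{primitive}, which means that its exponents have greatest common divisor $1$.

Let $X$ be the set of roots of $g(x)=s$, so that $H_0(X_s)=\C^X$. The permutation $T$ has two cycles, consisting of the roots that tend to $0$ and of those that tend to $\infty$. Let $\chi$ be the characteristic function of the first cycle. The $T$-invariants in $\C^X$ have dimension two. So $W$ is the only non-trivial irreducible constituent with a non-zero $T$-invariant vector. The space $W^T$ is spanned by $\delta$, and $\chi$ lies in $W$ up to an additive constant.

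\begin{lemma}\label{separate}
If $g$ is primitive, the functions in $W$ separate the points of $X$. In particular, an automorphism over $\C(s)$ which acts trivially on $W$ fixes all roots.
\end{lemma}

\begin{proof}
The classes of points that $W$ does not separate form a system of blocks for the Galois group. By L\"uroth's theorem it corresponds to a factorization $g=\tilde g\circ y$ into rational functions. No block meets both cycles of $T$, so $y(0)\ne y(\infty)$. We may assume that these values are $0$ and $\infty$. They are poles of $\tilde g$, so they have no further preimages under $y$. Hence $y=cx^m$, and primitivity gives $m=1$.
\end{proof}

Let $\mathcal M\subset\C(x)$ be the span of the functions $(d/ds)^j(q/xg')$, where $s=g(x)$, $j\ge0$ and $q$ is a Laurent polynomial.

\begin{lemma}\label{local}
A function $\varphi\in\C(x)$ lies in $\mathcal M$ if and only if, at every $x_0\in\C^*$, its Puiseux expansion in $s-g(x_0)$ has no term whose exponent is a negative integer.
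\end{lemma}

\begin{proof}
The functions $q/xg'$ are those $\varphi$ for which $\varphi\,ds$ is regular on $\C^*$. Equivalently, all their exponents exceed $-1$. Differentiation never creates a negative integer exponent. Conversely, a term with a non-integral exponent below $-1$ is a repeated derivative of a term with exponent between $-1$ and $0$. We can prescribe $q$ to any finite order at finitely many points. So all such terms can be removed by subtracting elements of $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Suppose that $a_k$ is a sum of constant terms, and remove vanishing subsums. Theorem \ref{dimension} gives $d(g_i)\le1$ for all $i$. By \eqref{shape} and Lemma \ref{cycles}, $A$ is a rational function plus a sum of expressions
\begin{equation}\label{rootsum}
\sum_{x\in X}\delta(x)\varphi(x),\qquad\varphi\in\mathcal M,
\end{equation}
attached to primitive polynomials $g$. The mean of the conjugates of \eqref{rootsum} is zero, because $W$ is irreducible and non-trivial. So these expressions add up to $B$, and Lemma \ref{local} gives (i). Every constituent of $M$ is isomorphic to one of the representations $W$. By Lemma \ref{separate} the corresponding field $\C(x)$ lies in $K$. This gives (ii).

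Conversely, assume (i) and (ii). Let $V$ be a constituent of $M$ and let $B_V$ be the $V$-isotypic component of $B$. It is non-zero and $T$-invariant. Also, $V$ is non-trivial, since $B$ has mean zero. The field in (ii) can be written as $\C(x)$, with $s=g(x)$ and $g$ centred. The description of $W$ before Lemma \ref{separate} does not use primitivity, and it shows that $V\cong W$.

Since $W^T=\C\delta$, there is an equivariant map $\C^X\to M$ which sends $\delta$ to $B_V$. By Galois theory it sends each root $x$ to $\varphi(x)$, for a single rational function $\varphi$. Each $\varphi(x)$ is a linear combination of conjugates of $B$. So $\varphi\in\mathcal M$, by (i) and Lemma \ref{local}. Thus $B_V$ has the form \eqref{rootsum}, and it agrees with a right hand side of \eqref{shape} up to a polynomial. After subtracting these series from $A$, for all $V$, we are left with a rational function vanishing at $\infty$. So $a_k$ is a sum of constant terms.
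\end{proof}

\begin{proof}[Proof of Theorem \ref{factorial}]
The two identities follow from the binomial theorem and the beta integral. For the converse we use the following facts from \cite{BH}. The equation of \eqref{ratio} is irreducible and hypergeometric, with singular points $s=0,s_1,\infty$. The monodromy at $s_1$ differs from the identity by a map of rank one. For the monodromy $T_0$ at $s=0$ and $T$ at $s=\infty$ we have
\begin{equation}\label{levelt}
\frac{\det(1-zT^{-1})}{\det(1-zT_0)}=\frac{\prod_j(1-z^{b_j})}{\prod_i(1-z^{a_i})}.
\end{equation}
The right hand side determines $u_k$.

Suppose that $u_k$ is a sum of constant terms. By Theorem \ref{dimension}, its monodromy is isomorphic to $W\subset\C^X$ for some primitive $g(x)$. By Lemma \ref{separate}, $g$ is branched only over $0,s_1,\infty$. We write the monodromies at $0$ and $s_1$ as $T_0\varphi=\varphi\circ\sigma$ and $T_1\varphi=\varphi\circ\tau$, with permutations $\sigma,\tau$ of $X$ and $T_1T_0=T^{-1}$. On $W$ the map $T_1$ is integral and of finite order, so it is a reflection. By Lemma \ref{separate}, $\tau$ is an involution.

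Put $\alpha=T_1\chi-\chi=T_0\chi-\chi$. This function lies in $W$ and has values in $\{0,\pm1\}$. It is non-zero, because $\chi$ is not constant. Since $T_1$ is a reflection,
\begin{equation}\label{reflection}
T_1\varphi=\varphi-\lambda(\varphi)\alpha\qquad(\varphi\in W)
\end{equation}
for a linear form $\lambda$. By Lemma \ref{separate}, $\tau$ fixes the zeros of $\alpha$. It interchanges the points where $\alpha=1$ with those where $\alpha=-1$. Let there be $r$ of each.

The Riemann--Hurwitz formula shows that $\sigma$ has exactly $r$ cycles. By transitivity each cycle contains a point moved by $\tau$. On each cycle $\alpha=T_0\chi-\chi$ has sum zero. So the $i$-th cycle contains exactly one point $P_i$ with $\alpha=1$ and one point $Q_i$ with $\alpha=-1$. Again by transitivity, we can number the cycles by $\Z/r\Z$ so that $\tau P_i=Q_{i+1}$.

Let $l_i$ be the length of the $i$-th cycle, and let $Q_i=\sigma^{e_i}P_i$ with $0<e_i<l_i$. The function $\nu_i(k)=\alpha(\sigma^kP_i)$ is $1$ for $k\equiv0$, is $-1$ for $k\equiv e_i\pmod{l_i}$, and vanishes otherwise. Note that $\alpha(\sigma^kQ_i)=-\nu_i(-k)$. Evaluation of \eqref{reflection} at $P_i$ gives
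$$
w(k):=\lambda(T_0^k\alpha)=\nu_i(k)+\nu_{i+1}(-k)\quad\text{for every }i.
$$
Summing over $i$ we see that $w$ is even. Comparing $w(k)$ for the index $i$ with $w(-k)$ for the index $i+1$, we get $\nu_i=\nu_{i+2}$. The span of the $T_0^k\alpha$ is stable under $T_0$ and $T_1$, so it equals $W$. By Lemma \ref{separate} the $\nu_i$ are therefore distinct. Hence $r\le2$.

By \eqref{reflection} and the formula for the determinant of a rank one perturbation, the left hand side of \eqref{levelt} equals $1+\sum_{k\ge1}w(k)z^k$. If $r=1$, put $a=e_1$ and $b=l_1-e_1$. The series is then $(1-z^a)(1-z^b)/(1-z^{a+b})$, and $u_k$ is the binomial coefficient.

If $r=2$, evenness of $w$ says that $\nu_1(k)-\nu_1(-k)=\nu_2(k)-\nu_2(-k)$. If this function were non-zero, it would take the value $-1$ precisely on $e_i+l_i\Z$, for both $i$. That would give $\nu_1=\nu_2$. So it is zero, and $l_i=2e_i$. With $a=e_1$ and $b=e_2$ the series is
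$$
\frac1{1+z^a}+\frac1{1+z^b}-1=\frac{(1-z^a)(1-z^b)(1-z^{a+b})}{(1-z^{2a})(1-z^{2b})},
$$
which gives the second family.
\end{proof}

\section{Equations of order two}\label{sec:ordertwo}

\begin{proof}[Proof of Theorem \ref{ordertwo}]
Suppose that $a_k=g_k$. Then $d(g)\ge2$ because $F$ is transcendental, and $d(g)\le2$ by Theorem \ref{dimension}. So we may take $g$ centred in two variables.

By Proposition \ref{mainprop}, $W^\vee\subset H^1(Z_s)$ is an integral polarized variation of Hodge structure of rank two and weight one. It is thus the first cohomology of a family of elliptic curves over $U$. Let $E\to\mathbb P^1$ be the corresponding relatively minimal elliptic surface with section. Since $J_2W\ne0$, the monodromy $T$ is unipotent and non-trivial. So the fibre $E_\infty$ is of multiplicative type.

By Kodaira's canonical bundle formula, $K_E\sim(\kappa-2)E_\infty$, where $\kappa=\chi(\mathcal O_E)\ge1$. As in Lemma \ref{adjoint}, the holomorphic sections of the Hodge line bundle of $W^\vee$ for which \eqref{fubini} is finite correspond to $H^0(E,K_E+E_\infty)$. Hence $\dim\A_0=\kappa$. But any two of these sections are proportional over $\C(s)$, whereas a basis of $\A_0$ is independent over $\C(s)$. So $h(g)=\kappa=1$.

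It follows that $E$ has a Weierstrass equation
\begin{equation}\label{weierstrass}
y^2=x^3-27s^4c_4(1/s)\,x-54s^6c_6(1/s)
\end{equation}
with $\deg c_4\le4$ and $\deg c_6\le6$, and that $\eta$ corresponds to a constant multiple of $dx/y$. As $E_\infty$ is multiplicative, we can scale so that $c_4(0)=c_6(0)=1$. Now $G_1=tF(t)$ is the period of $\eta$ over the $T$-invariant cycle. The classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$, for the Eisenstein series $E_4$, shows that this period is proportional to $t$ times the right hand side of \eqref{universal}. The constant is fixed by $F(0)=1$.

Conversely, let $F$ be transcendental and given by \eqref{universal}. Then $c_6^2/c_4^3$ is not constant. So \eqref{weierstrass} defines a rational elliptic surface $E$, and $E_\infty$ is a singular nodal anticanonical curve. We apply \cite[Prop.~1.3]{GHK}. It states that any such pair, after blowing up nodes of the curve, is obtained from a smooth toric surface with its boundary by blowing up smooth points of the boundary. In particular, $E\setminus E_\infty$ contains an open subset isomorphic to $\G=(\C^*)^2$, and the form $ds\wedge dx/y$ restricts there to a multiple of $\omega$. The function $s$ restricts to a Laurent polynomial $g$.

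The sets $\{|g|\le R\}$ have finite volume, since $\omega$ is holomorphic on $E\setminus E_\infty$. Hence $g$ is centred, for otherwise $|g|$ would be bounded near a ray in the coordinates $\log|x_j|$. The compactified generic fibres of $g$ are those of $E$. So the computation above applies to $g$ and gives $\sum g_kt^k=F(t)$.
\end{proof}

\end{document}
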